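\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\dg}{\dot{\gamma}}
\newcommand{\nat}{\nabla_t}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\title[Closed magnetic geodesics: an elementary proof]{Noncontractible closed magnetic geodesics on non-compact manifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, finite-dimensional proof of Gong's multiplicity theorem for closed orbits of exact magnetic flows on non-compact manifolds, for all energies above the Ma\~n\'e critical value of the universal cover. The proof works under weaker hypotheses than the original one.
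\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we reprove the main theorem of Gong~\cite{Go}, on closed magnetic geodesics of prescribed energy, using only Morse theory on finite-dimensional manifolds.

Let $(M,\langle\cdot,\cdot\rangle)$ be a complete connected Riemannian manifold of dimension $m$, and let $\theta$ be a smooth $1$-form on $M$. Define $Y:TM\to TM$ by $\langle Yu,v\rangle=-d\theta(u,v)$. A \emph{magnetic geodesic} is a solution of
\begin{equation}\label{e:ode}
\nat\dg=Y\dg .
\end{equation}
Since $Y$ is skew-symmetric, the \emph{energy} $\frac12|\dg|^2$ of a solution is constant.

By a \emph{loop} we mean a continuous, piecewise smooth curve $\ga:[0,T]\to M$ of any duration $T>0$ with $\ga(0)=\ga(T)$. Its $n$-fold iterate is written $\ga^n$. A \emph{closed magnetic geodesic} is a loop that extends to a $T$-periodic solution of \eqref{e:ode}. Two of them are \emph{geometrically distinct} if they lie on different orbits of the flow. The \emph{action} of a curve $\ga:[0,T]\to M$ at level $k$ is
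\[
S_k(\ga)=\int_0^T\Big(\tfrac12|\dg|^2+\theta(\dg)+k\Big)\,dt,
\]
and the \emph{Ma\~n\'e critical value of the universal cover} is
\[
c_u=\inf\{k\in\R\mid S_k(\ga)\ge0\text{ for every contractible loop }\ga\}.
\]
Constant loops show that $c_u\ge0$.

When $M$ is compact and $k>c_u$, every nontrivial free homotopy class contains a closed magnetic geodesic of energy $k$, see~\cite{Co}. On a non-compact manifold loops can slide to infinity, and this fails even for $\theta=0$. For closed geodesics, existence results under additional hypotheses are due to Thorbergsson~\cite{Th}, Bangert~\cite{Ba}, and Benci and Giannoni~\cite{BG}. The last two authors restore compactness by penalizing the position of the base point. Asselle and Mazzucchelli~\cite{AM1} sharpened their theorem and obtained a multiplicity result of Gromoll--Meyer type. Gong~\cite{Go} carried the penalization method over to magnetic flows.

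\subsection{Main results}
For a free homotopy class $\beta$, let $\Lambda_\beta M$ be the corresponding component of $C(\R/\Z,M)$. Homology is singular, with coefficients in a fixed field $\K$. Let $K(x)$ be the largest sectional curvature at $x$, and fix $x_0\in M$. We keep the labels of~\cite{Go} for the conditions at infinity:
\begin{itemize}
\item[(B)] $|d\theta_x|\to0$ and $|(\nabla d\theta)_x|\to0$ as $d(x,x_0)\to\infty$;
\item[(C)] $\limsup_{d(x,x_0)\to\infty}K(x)\le0$.
\end{itemize}

For a magnetic geodesic $\ga$ defined on a compact interval, let $Q_\ga$ be the second variation of the action \emph{with endpoints and duration fixed}, see \eqref{e:Q}. Let $\ind(\ga)$ be the supremum of the dimensions of the subspaces on which $Q_\ga$ is negative definite. We first prove an existence theorem that includes information on this form.

\begin{thm}\label{thm:1}
Assume {\rm(B)}, {\rm(C)} and
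\begin{itemize}
\item[{\rm(A)}] $\beta$ is a nontrivial free homotopy class, and $H_q(\Lambda_\beta M)\ne0$ for some $q\ge m+2$.
\end{itemize}
Then for every $k>c_u$ the class $\beta$ contains a closed magnetic geodesic $\ga$ of energy $k$ such that
\begin{equation}\label{e:star}
Q_\ga\text{ is not positive definite}\qquad\text{and}\qquad\ind(\ga)\le q.
\end{equation}
\end{thm}

The multiplicity theorem concerns the powers $\al^i$, $i\in\N=\{1,2,\dots\}$, of one free homotopy class $\al$. Iteration is understood within this family, see Remark~\ref{rmk:prime}.

\begin{df}
A closed magnetic geodesic in the class $\al^j$ is a \emph{non-iterated representative of $\al^j$} if it is not of the form $\delta^n$, where $n\ge2$ divides $j$ and $\delta$ is a closed magnetic geodesic in the class $\al^{j/n}$.
\end{df}

\begin{thm}\label{thm:2}
Assume {\rm(B)}, {\rm(C)} and
\begin{itemize}
\item[{\rm(A$'$)}] there is $q\ge m+2$ such that, for all $i\in\N$, the class $\al^i$ is nontrivial and $H_q(\Lambda_{\al^i}M)\ne0$.
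\end{itemize}
Then for every $k>c_u$ at least one of the following holds:
\begin{itemize}
\item[{\rm(i)}] some $\al^j$ has infinitely many geometrically distinct non-iterated representatives of energy $k$;
\item[{\rm(ii)}] for infinitely many $j$, there is a non-iterated representative of $\al^j$ of energy $k$.
\end{itemize}
Moreover, if the set of classes $\{\al^i\mid i\in\N\}$ is infinite, then these classes together contain infinitely many geometrically distinct closed magnetic geodesics of energy $k$.
\end{thm}

The alternative (i)--(ii) is the conclusion of \cite[Theorem~2]{Go}. That theorem also assumes that $q>2m+1$, that $\theta$ is bounded, and that the lengths of the loops in each class $\al^i$ have a positive infimum. Of the last assumption we keep only the consequence that $\al^i$ is nontrivial.

\begin{rmk}\label{rmk:prime}
The term ``non-iteration'' is not defined in~\cite{Go}. Our definition is the one with which the proof there operates: in \cite[Section~6.2]{Go}, the failure of the conclusion is taken to mean that all orbits in the classes $\al^i$ are $(i/j)$-fold iterates of finitely many orbits in classes $\al^j$.

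If $\beta^n=\al^j$ always forces $n\mid j$ and $\beta=\al^{j/n}$, as it does for an indivisible element $\al$ of a free abelian fundamental group, then non-iterated means \emph{prime}, that is, not a proper iterate of any loop. In general the theorem is false with ``prime'' in place of ``non-iterated'', even under all the hypotheses of~\cite{Go}. Appendix~\ref{app} gives a counterexample.

The set $\{\al^i\}$ is infinite if, for instance, $\al$ has infinite order in $H_1(M;\Z)$. If the set is finite, the alternative (i)--(ii) still holds, but a single orbit may account for (ii), and we do not claim infinitely many geometrically distinct orbits.
\end{rmk}

The only earlier proof that we know of is the one in~\cite{Go}. It verifies the Palais--Smale condition for a sequence of penalized functionals on a Hilbert manifold and applies a minimax theorem with index bounds. It then separates the orbits by means of a Marino--Prodi perturbation, a deformation lemma for critical submanifolds, critical groups, the shifting theorem, and Bott-type iteration inequalities. None of these tools is needed below. We find a critical point of one function on a finite-dimensional manifold and show that it satisfies \eqref{e:star}. This property then does all the remaining work. Its first half prevents the loop from lying near infinity, where $Q_\ga$ is positive definite. Its two halves together exclude high iterates of any given orbit, because a negative direction of $Q$ can be repeated on disjoint time intervals.

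Several ingredients are borrowed. The penalty and the positivity of the second variation at infinity come from~\cite{BG}, and in the magnetic case from~\cite{Go}. As in~\cite{AM1}, we fix a single penalty in advance. The use of broken orbits and the comparison of indices are Morse's, see \cite[\S\S15--16]{Mi}; versions for Lagrangians on closed manifolds appear in~\cite{Ma} and, with free period, in~\cite{AM2}. Lemma~\ref{lem:morse} is a finite-dimensional form of the index estimates of~\cite{LS,Vi}. The disjoint support argument in Lemma~\ref{lem:iter} is classical for geodesics, and the idea of playing one homological degree against the growth of the index is found in \cite{BH,Lo} as well as in~\cite{Go}. Apart from the standard variation formulas, we quote only two facts from Milnor's book, both stated in Section~\ref{sec:morse}.

\section{Preliminaries}

Until the end of Section~\ref{ss:proof1} we fix $k>c_u$ and a nontrivial free homotopy class $\beta$.

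\subsection{Magnetic polygons}
For $v\in T_xM$ and $\tau\in\R$, let $c_{v,\tau}:[0,1]\to M$ be the solution of $\nabla_sc'=\tau Yc'$ with $c'(0)=v$. It has constant speed $|v|$, so it exists by completeness. For $\tau>0$, the curves $t\mapsto c_{v,\tau}(t/\tau)$ are exactly the magnetic geodesics of duration $\tau$, and $|v|$ is their length. The smooth map
\[
\Phi:TM\times\R\to M\times M\times\R,\qquad\Phi(v,\tau)=(x,c_{v,\tau}(1),\tau),
\]
satisfies $\Phi(v,0)=(x,\exp_xv,0)$. So it is a local diffeomorphism at each point $(0_x,0)$, and it is injective on the set of these points. Hence for every relatively compact open set $U\subset M$ we can fix $\rho(U)>0$ such that $\Phi$ maps
\[
O(U)=\{(v,\tau)\mid v\in TU,\ |v|<\rho(U),\ |\tau|<\rho(U)\}
\]
diffeomorphically onto an open set.

An \emph{$N$-gon} is a loop $\ga:[0,T]\to M$ whose \emph{sides} $\ga|_{[t_j,t_{j+1}]}$, where $t_j=jT/N$, are magnetic geodesics. The sides may have different speeds, and may be constant. Let $P(U,N)$ be the set of $N$-gons in the class $\beta$ whose \emph{vertices} $\ga(t_j)$ lie in $U$ and whose sides have length and duration less than $\rho(U)$. By the choice of $\rho(U)$, the map
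\[
\ga\longmapsto\big(\ga(t_0),\dots,\ga(t_{N-1}),T\big)
\]
identifies $P(U,N)$ with an open subset of $M^N\times(0,\infty)$. The sides depend smoothly on these coordinates, so $S_k$ is smooth on $P(U,N)$. Rescaling to duration $1$ gives a continuous map $\iota:P(U,N)\to\Lambda_\beta M$.

\begin{lem}\label{lem:cycle}
If $H_q(\Lambda_\beta M)\ne0$, there are $U_0$, $N_0$ and a compact set $Z\subset P(U_0,N_0)$ such that $\iota_*:H_q(Z)\to H_q(\Lambda_\beta M)$ is nonzero.
\end{lem}

\begin{proof}
Let $\Sigma\subset\Lambda_\beta M$ be the compact support of a $q$-cycle that is not a boundary. The curves $z\in\Sigma$ are equicontinuous, and they lie in a compact subset of some relatively compact open set $U_0$. As $N\to\infty$, the triples $\big(z(\frac jN),z(\frac{j+1}N),\frac1N\big)$ therefore approach, uniformly, a compact subset of $\{\Phi(0_x,0)\mid x\in U_0\}$. For large $N$, inverting $\Phi$ on $O(U_0)$ gives an $N$-gon $r(z)$ of duration $1$ with vertices $z(j/N)$. It depends continuously on $z$, and its side lengths tend to $0$ uniformly as $N\to\infty$. For a large $N=N_0$, the short geodesics from $z(s)$ to $r(z)(s)$ thus define a homotopy from the inclusion of $\Sigma$ to $\iota\circ r$. Take $Z=r(\Sigma)$.
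\end{proof}

\subsection{The first and second variations}
In terms of $z(s)=\ga(sT)$ the action reads $\frac1{2T}\int_0^1|z'|^2ds+\int_0^1\theta(z')\,ds+kT$. Differentiate this expression and integrate by parts on each side of a polygon. The boundary terms containing $\theta$ cancel, and for a tangent vector $(w_0,\dots,w_{N-1},h)$ of $P(U,N)$ we obtain
\begin{equation}\label{e:first}
dS_k(\ga)[w,h]=\sum_{j=0}^{N-1}\big\langle\dg(t_j^-)-\dg(t_j^+),w_j\big\rangle+h\Big(k-\frac1{2T}\int_0^T|\dg|^2dt\Big),
\end{equation}
where $\dg(t_0^-)$ means $\dg(T^-)$.

Now let $\ga:[0,T]\to M$ be a magnetic geodesic, and let $W_\ga$ be the space of continuous, piecewise smooth vector fields along $\ga$ that vanish at both ends. The curve $\ga$ is critical for $S_k$ among curves with the same endpoints and duration. The second variation is the symmetric form on $W_\ga$ given by
\begin{equation}\label{e:Q}
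Q_\ga(\xi,\eta)=\int_0^T\Big(\langle\nat\xi,\nat\eta\rangle+\big\langle Y\nat\xi+(\nabla_\xi Y)\dg-R(\xi,\dg)\dg,\ \eta\big\rangle\Big)dt,
\end{equation}
where $R$ is the curvature tensor. Integrating the first term by parts gives
\[
Q_\ga(\xi,\eta)=\int_0^T\langle\mathcal J\xi,\eta\rangle\,dt+\sum_{0<t<T}\big\langle\nat\xi(t^-)-\nat\xi(t^+),\eta(t)\big\rangle,
\]
with $\mathcal J\xi=-\nat^2\xi+Y\nat\xi+(\nabla_\xi Y)\dg-R(\xi,\dg)\dg$. The equation $\mathcal J\xi=0$ is the linearization of \eqref{e:ode}, and its solutions are the \emph{Jacobi fields}. As for geodesics, the last formula has two consequences:
\begin{itemize}
\item[(J1)] if $\xi$ is a broken Jacobi field and $\eta$ vanishes at the breaks, then $Q_\ga(\xi,\eta)=0$;
\item[(J2)] every element of the kernel of $Q_\ga$ is a smooth Jacobi field.
\end{itemize}

\section{A lower bound for the action}

The next lemma takes the place of the Palais--Smale condition. For the boundedness of $S_k$ from below on closed manifolds, compare \cite[Lemma~4.1]{Co}.

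\begin{lem}\label{lem:action}
There are $\varepsilon>0$ and $b\in\R$ such that every loop $\ga:[0,T]\to M$ in the class $\beta$ satisfies
\[
S_k(\ga)\ge\varepsilon\int_0^T\big(\tfrac12|\dg|^2+k\big)\,dt-b.
\]
\end{lem}

\begin{proof}
Choose $\lambda\in(0,1)$ with $\kappa:=\lambda^2k>c_u$. Fix a loop $\ga_0$ in the class $\beta^{-1}$ and put $b=S_\kappa(\ga_0)$. Given $\ga$ in $\beta$, there is a path $\sigma$ from $\ga(0)$ to $\ga_0(0)$, with reverse $\bar\sigma$, such that $\ga*\sigma*\ga_0*\bar\sigma$ is contractible. Then $\ga^n*\sigma*\ga_0^n*\bar\sigma$ is contractible for every $n$, so
\[
nS_\kappa(\ga)+nb+S_\kappa(\sigma)+S_\kappa(\bar\sigma)\ge0.
\]
Letting $n\to\infty$ shows that $S_\kappa\ge-b$ on the whole class $\beta$. We apply this to the slower loop $t\mapsto\ga(\lambda t)$, of duration $T/\lambda$, and get
\[
-b\le\lambda\int_0^T\big(\tfrac12|\dg|^2+k\big)\,dt+\int_0^T\theta(\dg)\,dt .
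\]
This is the assertion with $\varepsilon=1-\lambda$.
\end{proof}

\section{Morse theory}\label{sec:morse}

We use the following facts about a finite-dimensional manifold $X$ without boundary.
\begin{itemize}
\item[(M1)] A bounded smooth function on $X$ can be approximated by Morse functions, uniformly on $X$ and at the same time in $C^2$ on a given compact set \cite[Corollary~6.8]{Mi}.
\item[(M2)] If $c$ is a regular value of a Morse function $G$ and $\{G\le c\}$ is compact, then this set has the homotopy type of a CW complex with one $d$-cell for each critical point of index $d$ that it contains \cite[\S3]{Mi}.
\end{itemize}

\begin{lem}\label{lem:morse}
Let $F:X\to(-\infty,A)$ be smooth, where $A\in\R$, and suppose that $\{F\le a\}$ is compact for every $a<A$. If $H_q(X)\ne0$, then $F$ has a critical point whose Hessian has index at most $q$ and is negative semidefinite on some $q$-dimensional subspace.
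\end{lem}

\begin{proof}
Choose $a'<a<A$ such that $\{F\le a'\}$ contains a $q$-cycle that does not bound in $X$. By (M1) there are Morse functions $G_n\to F$, uniformly on $X$ and in $C^2$ on $\{F\le a\}$. For large $n$ there is a regular value $c_n$ of $G_n$ with
\[
\{F\le a'\}\subset\{G_n\le c_n\}\subset\{F\le a\}.
\]
The middle set is compact and has nonzero $H_q$. By (M2) it contains a critical point $p_n$ of $G_n$ of index $q$. A subsequence of $(p_n)$ converges to a critical point $p$ of $F$, and the Hessians converge in a chart around $p$. So the $q$ smallest eigenvalues of the Hessian of $F$ at $p$ are nonpositive, and the others are nonnegative.
\end{proof}

\section{The Morse index and iteration}

Using operator norms, define the continuous function
\[
\mu=2k\max\{K,0\}+\sqrt{2k}\,|\nabla Y|+\tfrac12|Y|^2:\ M\to[0,\infty).
\]
Conditions (B) and (C) say exactly that $\mu$ tends to $0$ at infinity.

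\begin{lem}\label{lem:pos}
Let $\ga$ be a magnetic geodesic of energy $k$ and duration $T$. If $T^2\max(\mu\circ\ga)<1$, then $Q_\ga$ is positive definite.
\end{lem}

\begin{proof}
Let $\xi\in W_\ga$. Since $\xi(0)=0$, we have $|\xi(t)|^2\le t\int_0^T|\nat\xi|^2$, and hence $\int_0^T|\xi|^2\le\frac{T^2}2\int_0^T|\nat\xi|^2$. Also $|\langle Y\nat\xi,\xi\rangle|\le\frac12|\nat\xi|^2+\frac12|Y|^2|\xi|^2$. Thus \eqref{e:Q} gives
\[
Q_\ga(\xi,\xi)\ge\int_0^T\big(\tfrac12|\nat\xi|^2-\mu(\ga)|\xi|^2\big)\,dt\ge\frac{1-T^2\max(\mu\circ\ga)}2\int_0^T|\nat\xi|^2dt.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:iter}
Let $\delta:\R\to M$ be a periodic magnetic geodesic, and fix $q$. Then the segments of $\delta$ that satisfy \eqref{e:star} have bounded duration.
\end{lem}

\begin{proof}
Suppose that some segment $\delta|_I$ satisfies \eqref{e:star}. Then there is $\xi\in W_{\delta|_I}$ with $\xi\ne0$ and $Q(\xi,\xi)\le0$. Extend $\xi$ by zero to a strictly larger compact interval $I'$ whose length $p$ is a period of $\delta$. If $Q_{\delta|_{I'}}$ were positive semidefinite, $\xi$ would lie in its kernel. By (J2) it would be a Jacobi field vanishing on an interval, hence zero. So there is $\eta\in W_{\delta|_{I'}}$ with $Q(\eta,\eta)<0$.

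Every interval of length at least $(q+2)p$ contains $q+1$ of the intervals $I'+np$, $n\in\Z$. These have disjoint interiors, so the corresponding translates of $\eta$ span a negative definite subspace of dimension $q+1$. Hence every segment of $\delta$ satisfying \eqref{e:star} has duration less than $(q+2)p$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem~\ref{thm:1}}\label{ss:proof1}
We proceed in four steps.

\medskip\noindent\textbf{Step 1. The function.}
Take $Z\subset P(U_0,N_0)$ from Lemma~\ref{lem:cycle}, and fix $A>\max_ZS_k$. By Lemma~\ref{lem:action} there is $D>0$ such that every loop in $\beta$ with $S_k<A$ satisfies
\begin{equation}\label{e:D}
T\le D,\qquad\int_0^T|\dg|^2dt\le D,\qquad\text{and hence}\qquad\operatorname{length}(\ga)\le\sqrt{TD}\le D.
\end{equation}
The set $M_0=\{\mu\ge D^{-2}\}$ is compact. Choose a smooth proper function $f:M\to[0,\infty)$ that vanishes on $U_0$ and at all points within distance $D$ of $M_0$, and put
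\[
F(\ga)=S_k(\ga)+f(\ga(0)).
\]
A loop in $\beta$ with $F<A$ satisfies \eqref{e:D} and, by Lemma~\ref{lem:action}, also $f(\ga(0))\le A+b$. So all such loops lie in one compact set $M_1$. Choose a relatively compact open set $U\supset M_1$, and then a multiple $N$ of $N_0$ so large that
\begin{equation}\label{e:N}
D/\sqrt N<\rho(U)\qquad\text{and}\qquad(D/N)^2\max_{M_1}\mu<1.
\end{equation}
Let $X$ be the set of all $N$-gons in $\beta$ with $F<A$. By \eqref{e:D} and the Cauchy--Schwarz inequality, their sides have duration at most $D/N$ and length at most $D/\sqrt N$. Thus $X$ is an open subset of $P(U,N)$, and $F$ is smooth on $X$.

\medskip\noindent\textbf{Step 2. A critical point.}
By the bounds just obtained, the data $(v,\tau)$ of the sides of the polygons in $X$ lie in a compact subset of $O(U)$. The lengths of noncontractible loops in the compact set $M_1$ are bounded away from $0$, so by \eqref{e:D} the duration $T$ is bounded away from $0$ on $X$. Hence every sequence in $X$ has a subsequence converging in $P(U,N)$, and $\{F\le a\}\subset X$ is compact for every $a<A$.

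Since $N_0$ divides $N$, the elements of $Z$ are $N$-gons, and $F=S_k<A$ on $Z$. So $\iota:Z\to\Lambda_\beta M$ factors continuously through $X$, and $H_q(X)\ne0$.

Let $\ga:[0,T]\to M$ be the critical point of $F|_X$ given by Lemma~\ref{lem:morse}. In \eqref{e:first}, the variations $w_1,\dots,w_{N-1}$ show that $\dg$ is continuous at $t_1,\dots,t_{N-1}$. So $\ga$ is a smooth magnetic geodesic on $[0,T]$. The variation $h$ then shows that its energy is $k$, and the variation $w_0$ gives
\begin{equation}\label{e:corner}
\dg(0)-\dg(T)=\nabla f(\ga(0)).
\end{equation}

\medskip\noindent\textbf{Step 3. The curve $\ga$ satisfies \eqref{e:star}.}
Let $V\subset T_\ga X$ be the subspace $\{w_0=0,\ h=0\}$, of codimension $m+1$. Its elements are tangent to families of $N$-gons with fixed endpoints and duration. We identify them with their variation fields $\xi\in W_\ga$, which are Jacobi fields on each side and satisfy $\xi(t_j)=w_j$. The term $f(\ga(0))$ is constant along such families, so the Hessian of $F$ coincides with $Q_\ga$ on $V$.

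The Hessian is negative semidefinite on a subspace of dimension $q\ge m+2$, and this subspace meets $V$ nontrivially. Hence $Q_\ga$ is not positive definite.

Let $W_0\subset W_\ga$ consist of the fields that vanish at every $t_j$. Then $W_\ga=V\oplus W_0$, and the sum is $Q_\ga$-orthogonal by (J1). By \eqref{e:N}, Lemma~\ref{lem:pos} applies to each side of $\ga$, so $Q_\ga$ is positive definite on $W_0$. Therefore $\ind(\ga)$ equals the index of $Q_\ga|_V$. This is at most the index of the Hessian of $F$, which is at most $q$.

\medskip\noindent\textbf{Step 4. The curve $\ga$ closes up smoothly.}
Since $Q_\ga$ is not positive definite and $T\le D$, Lemma~\ref{lem:pos} shows that $\ga$ meets $M_0$. Its length is at most $D$, so $f(\ga(0))=0$. As $f\ge0$, it follows that $\nabla f(\ga(0))=0$. By \eqref{e:corner}, $\ga$ is a closed magnetic geodesic.\qed

\subsection{Proof of Theorem~\ref{thm:2}}
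For each $i\in\N$, Theorem~\ref{thm:1} gives a closed magnetic geodesic $\ga_i$ of energy $k$ in the class $\al^i$ that satisfies \eqref{e:star}, with $q$ independent of $i$. By Lemma~\ref{lem:iter},
\begin{equation}\label{e:bounded}
\text{the $\ga_i$ that lie on any one orbit cover it a bounded number of times.}
\end{equation}

Write $i=n_ij_i$ and $\ga_i=\delta_i^{n_i}$, where $\delta_i$ is a closed magnetic geodesic in the class $\al^{j_i}$ and the divisor $n_i$ of $i$ is as large as possible. By maximality, $\delta_i$ is a non-iterated representative of $\al^{j_i}$. If the sequence $(j_i)$ is unbounded, then (ii) holds. Otherwise there is $j$ such that $j_i=j$ for infinitely many $i$. Along these indices $n_i=i/j\to\infty$. By \eqref{e:bounded} the corresponding $\delta_i$ lie on infinitely many different orbits, and (i) holds.

Finally, \eqref{e:bounded} shows that the $\ga_i$ lying on one orbit represent only finitely many free homotopy classes. If the set $\{\al^i\}$ is infinite, the $\ga_i$ must therefore lie on infinitely many orbits.\qed

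\appendix
\section{An example without prime orbits in the powers of a class}\label{app}

This appendix justifies Remark~\ref{rmk:prime} and is not used in the proofs. Let $g_0$ be the product of the standard metrics on $S^1\times\R P^3$, and consider the complete manifold
\[
M=\R\times(S^1\times\R P^3),\qquad g=dr^2+(1+r^2)g_0,\qquad\theta=0.
\]
Here $m=5$ and $c_u=0$. Let $\al=(2,0)\in\Z\times\Z/2\Z=\pi_1(M)$.

All hypotheses of \cite[Theorem~2]{Go} hold. The conditions on $\theta$ are trivially satisfied. With $u=\sqrt{1+r^2}$, each sectional curvature of $g$ is a convex combination of $-u''/u$ and $(K_0-u'^2)/u^2$, where $K_0\le1$ is a sectional curvature of $g_0$. So $K\le(1+r^2)^{-1}$, which gives (C). Every loop in $\al^j$ has length at least $4\pi j$. Since $\R P^3$ is a Lie group with universal cover $S^3$,
\[
\Lambda_{\al^j}M\simeq S^1\times\R P^3\times\Omega S^3 .
\]
The based loop space $\Omega S^3$ has nonzero homology in every even degree, so we may take $q=12>2m+1$.

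Let $\ga=(r,y)$ be a nonconstant closed geodesic in the class $\al^j$, of duration $T$. The geodesic equation gives $\ddot r=r|\dot y|_{g_0}^2$. Multiplying by $r$ and integrating, we find
\[
\int_0^T\big(\dot r^2+r^2|\dot y|_{g_0}^2\big)\,dt=0.
\]
Hence $r\equiv0$, and $y$ is a closed geodesic of $g_0$. Its first component runs $2j$ times around $S^1$ at constant speed. Its second component is a contractible closed geodesic of $\R P^3$, so it is constant or covers a projective line an even number of times. Both components have period $T/2$. Thus no class $\al^j$ contains a prime closed geodesic of any energy $k>0$.

\end{document}
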